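# A short proof of the Adamović–Kawasetsu–Ridout realisation of the Bershadsky–Polyakov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović, Kawasetsu and Ridout embedded the Bershadsky–Polyakov algebra in the tensor product of Zamolodchikov's $W_3$-algebra and a half-lattice vertex algebra. They determined when the embedding descends to the simple quotients and when the resulting relaxed modules are irreducible. We give a short, elementary proof of these results, including the critical level. It rests on two lemmas, both obtained by solving the vertex operator $e^c(z)$ for one of its exponential factors.

## 1. Introduction

**Previous proofs.** The theorem stated in §2 is due to Adamović, Kawasetsu and Ridout [AKR]. It extends work of Semikhatov [S] and Adamović [A] for $\mathfrak{sl}_2$. The proof in [AKR] has four parts.

1. The operator product expansions (OPEs) are checked by computer algebra, with one coefficient worked out in print.
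2. Injectivity follows from a leading-term analysis in a basis built from Schur polynomials.
3. The relaxed modules are treated by extremal arguments over pairs of partitions and by recursions involving an auxiliary field.
4. The simple quotient is reduced to part 3 by spectral flow and a singular vector formula from [AK].

Fehily [F] extended the theorem to subregular W-algebras of type A. He obtains the embedding from Genra's description of W-algebras by screening operators [G] and the generators of Genra and Kuwabara [GK]. His treatment of modules follows [AKR]. A similar screening argument appears in [ACG]. Butson and Nair [BN] construct inverse reductions in type A by localising sheaves of $\hbar$-adic vertex algebras. These constructions are more general and need considerably more theory.

**What is new.** The statements and the formula for the embedding are those of [AKR]. The contribution here is the proof.

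- Lemmas 1 and 2, each a few lines long, replace all the combinatorics of partitions. They apply equally to the vacuum module and to relaxed modules, so spectral flow is not needed.
- The one difficult OPE, $G^-(z)G^-\sim0$, is never expanded. Lemma 1 shows that it has a single scalar obstruction, which is removed using the identity $1+\frac{2k+3}{3}=\frac{2(k+3)}{3}$. The remaining OPEs are verified in full below.
- Injectivity follows from Lemma 2 by counting dimensions. The count also shows that the embedding is bijective in an explicit range of bidegrees.

Beyond basic vertex algebra and highest-weight theory, the only input is the PBW theorem for the two W-algebras, which [AKR] also uses.

The idea of exploiting the fields $J$ and $G^+$ first comes from [AKR]. Removing exponential factors from a vertex operator is familiar from the work of Lepowsky and Wilson [LW]. Constraining an OPE by its leading primary field is in the spirit of Zamolodchikov [Z].

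## 2. Definitions and statement

Fix $k\in\mathbb C$ and put
$$\tau=k+3,\qquad \kappa=k+2,\qquad \ell=\tfrac{2k+3}{3}.$$
We write $Y(a,z)=a(z)=\sum a_{(n)}z^{-n-1}$ and $ab=a_{(-1)}b$. If $a$ has conformal weight $\Delta_a$, then $a_n=a_{(n+\Delta_a-1)}$. The symbol $\sim$ means equality of polar parts.

### The two W-algebras

Let $k\ne-3$. The universal Bershadsky–Polyakov algebra $\mathrm{BP}^k$ has generators $J,L,G^+,G^-$. Here $L$ is a conformal vector of central charge $-4(k+1)(2k+3)/\tau$, and $G^+,G^-$ are primary of weights $1,2$. The other defining relations are
$$J(z)J\sim\ell z^{-2},\qquad J(z)G^\pm\sim\pm G^\pm z^{-1},\qquad G^\pm(z)G^\pm\sim0,$$
$$L(z)J\sim-\ell z^{-3}+Jz^{-2}+\partial J\,z^{-1},$$
$$G^+(z)G^-\sim3(k+1)(\ell z^{-3}+Jz^{-2})+Qz^{-1},\qquad Q=3JJ+3\ell\,\partial J-\tau L. \tag{1}$$

The universal Zamolodchikov algebra $Z^k$ is generated by a conformal vector $T$ of central charge $c_Z=-2(3k+5)(4k+9)/\tau$ and a primary $W$ of weight $3$, with
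$$W(z)W\sim\frac{\tau^3}{3}\Big(\frac{2\Lambda}{z^2}+\frac{\partial\Lambda}{z}\Big)+\alpha\Big(\frac{c_Z}{3z^6}+\frac{2T}{z^4}+\frac{\partial T}{z^3}+\frac{3\,\partial^2T}{10z^2}+\frac{\partial^3T}{15z}\Big). \tag{2}$$
Here $\Lambda=TT-\frac3{10}\partial^2T$ and $\alpha=-\tau^2(3k+4)(5k+12)/6$. The simple quotients are denoted $\mathrm{BP}_k$ and $Z_k$.

Replace $L$ and $T$ by $K=\tau L$ and $S=\tau T$. All the relations become polynomial in $k$, and so define $\mathrm{BP}^{-3}$ and $Z^{-3}$ as well. The algebra $Z^{-3}$ is commutative; it is the Feigin–Frenkel centre used in [AKR, §7].

We use two standard facts about these algebras.

**(PBW)** The ordered monomials in the modes $a_{(-n)}$, $n\ge1$, of the generators, applied to the vacuum, form a basis ([KW, Theorem 4.1]; see also [DSK]). The generators may be taken in any order.

**(Ord)** The submodule generated by a vector $v$ is spanned by monomials in the modes of the generators, arranged in any prescribed order and applied to $v$. This follows by induction on the sum of the weights of the generators in a monomial, since taking a commutator lowers that sum.

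### The half-lattice algebra

Let $\mathfrak h$ have basis $c,j$, with $\langle c,c\rangle=0$, $\langle c,j\rangle=1$ and $\langle j,j\rangle=\ell$. Put $i=j-\ell c$, so that
$$\langle i,j\rangle=0,\qquad\langle i,c\rangle=1,\qquad\langle i,i\rangle=-\ell.$$
The Heisenberg modes satisfy $[h_m,h'_n]=m\langle h,h'\rangle\delta_{m+n,0}$. For $r\in\mathbb Z$ and $\lambda\in\mathbb C$, form the sum of Fock spaces
$$\Pi_r(\lambda)=\bigoplus_{\mu\in\lambda+\mathbb Z}\mathbb C[c_{-n},j_{-n}:n\ge1]\,e_\mu,\qquad e_\mu=e^{rj+\mu c}.$$
Then $\Pi=\Pi_0(0)$ is a vertex algebra and each $\Pi_r(\lambda)$ is a $\Pi$-module [BDT]. Let $\sigma$ be the shift $e_\mu\mapsto e_{\mu+1}$. For $a\in\mathbb Z$,
$$e^{ac}(z)=\sigma^az^{ar}\,\Gamma_-(z)^a\,\Gamma_+(z)^a,\qquad\Gamma_\mp(z)=\exp\Big(\pm\sum_{n\ge1}\frac{c_{\mp n}}{n}z^{\pm n}\Big). \tag{3}$$
All the factors in (3) commute, and $[h_n,e^{ac}(z)]=a\langle h,c\rangle z^ne^{ac}(z)$.

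We give $\Pi$ the conformal vector
$$t=y-\partial i,\qquad y=ic+\tfrac\ell2(c^2+\partial c).$$
This is the standard Heisenberg conformal vector plus $\partial\rho$, where $\rho=\frac\ell2c-i$. Hence its central charge is $2+24\ell$, the vector $e^{ac}$ is primary of weight $a$, and
$$[t_m,h_n]=-nh_{m+n}-m(m+1)\langle\rho,h\rangle\delta_{m+n,0},\qquad\langle\rho,j\rangle=\tfrac\ell2,\quad\langle\rho,i\rangle=\tfrac{3\ell}2. \tag{4}$$

### The theorem

Put $x_n=i_{-n}$ and $P=x_1^3+3\kappa x_1x_2+2\kappa^2x_3$. In $V=Z^k\otimes\Pi$, define
$$E=e^c,\qquad J=j,\qquad K=S+\tau t,$$
$$F=\big(W+\tfrac\kappa2\partial S\big)\otimes e^{-c}+S\otimes x_1e^{-c}-\mathbf 1\otimes Pe^{-c}. \tag{5}$$

A *highest-weight* $Z^k$-module is a graded module $M=\bigoplus_{d\ge0}M_d$ generated by a line $M_0=\mathbb Cu$. Write $S_0u=\theta u$ and $W_0u=wu$. For $k\neq-3$ we have $\theta=\tau\Delta$, where $T_0u=\Delta u$. Set
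$$p(x)=w+(x-\kappa)\theta-x(x-\kappa)(x-2\kappa).$$

A *relaxed highest-weight vector* for $\mathrm{BP}^k$ is an eigenvector of $J_0$ and $K_0$ that is killed by $J_n,K_n,G^\pm_n$ for all $n>0$. It is a *highest-weight vector* if $G_0^+$ also kills it, and a *conjugate highest-weight vector* if $G^-_0$ does. A module generated by such a vector is named accordingly.

**Theorem** ([AKR]).

**A.** *For every $k$, the assignment $G^+\mapsto E$, $J\mapsto J$, $K\mapsto K$, $G^-\mapsto F$ defines an injective homomorphism $\phi\colon\mathrm{BP}^k\to Z^k\otimes\Pi$.*

**B.** *For $k\ne-3$, the map $\phi$ descends to an embedding $\mathrm{BP}_k\to Z_k\otimes\Pi$ if and only if $2k+3\notin\mathbb Z_{\ge0}$. At the excluded levels, no homomorphism $\mathrm{BP}_k\to Z_k\otimes\Pi$ sends $G^+$ to $e^c$.*

**C.** *Let $M$ be an irreducible highest-weight $Z^k$-module, and put $R_M(\lambda)=M\otimes\Pi_{-1}(\lambda)$.*

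1. *$R_M(\lambda)$ is an indecomposable relaxed highest-weight $\mathrm{BP}^k$-module. It is irreducible if and only if $p$ has no root in $\lambda+\mathbb Z$.*
2. *It has no highest-weight vectors. Up to scalars, its conjugate highest-weight vectors are the $u\otimes e_\mu$ with $p(\mu)=0$.*
3. *If $k\ne-3$, $2k+3\notin\mathbb Z_{\ge0}$ and $M$ is a $Z_k$-module, then $R_M(\lambda)$ is a $\mathrm{BP}_k$-module.*
4. *If $k\ne-3$, its character is $\operatorname{ch}M(q)\,\eta(q)^{-2}\sum_{\mu\in\lambda+\mathbb Z}z^{\mu-\ell}$.*
5. *If $k\ne-3$, every irreducible conjugate highest-weight $\mathrm{BP}^k$-module with infinite-dimensional top space is a submodule of some $R_M(\lambda)$.*

## 3. Two lemmas

This section does not assume that $\phi$ exists.

Let $M=\bigoplus_{d\ge0}M_d$ be a $Z^k$-module on which $S_m$ and $W_m$ have degree $-m$, and let $X=M\otimes\Pi_r(\lambda)$. We grade $X$ by *charge* and *degree*. The space $M_d\otimes e_\mu$ has charge $\mu$ and degree $d$, while $c_{-n}$ and $j_{-n}$ have charge $0$ and degree $n$. Let $X_d$ be the part of degree $d$.

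In $V$, conformal weight is charge plus degree. The vectors $E,J,K,F$ have (charge, degree) equal to $(1,0)$, $(0,1)$, $(0,2)$, $(-1,3)$. If $A$ is one of these four vectors and has bidegree $(a,\delta)$, expand its field on $X$ as
$$A(z)=\sum_{m\in\mathbb Z}A[m]\,z^{ar-\delta-m}.$$
Then $A[m]$ raises charge by $a$ and lowers degree by $m$. We call $A[m]$ a *lowering mode* if $m>0$ and a *raising mode* if $m<0$. For $r=-1$ we have $A[m]=A_m$, and for $r=0$ we have $A[m]=A_{(m+\delta-1)}$.

Decompose $X=X^\circ\oplus X'$, where
$$X^\circ=\bigoplus_\mu M\otimes e_\mu,\qquad X'=\sum_{n\ge1}(c_{-n}X+j_{-n}X).$$
For any $u\in M$, the following hold modulo $X'$:
$$K[m](u\otimes e_\mu)\equiv S_mu\otimes e_\mu\qquad(m\ne0), \tag{6}$$
$$F[m](u\otimes e_\mu)\equiv\Big(W_m+\big(\mu-\tfrac{\kappa(m+2)}2\big)S_m-\delta_{m,0}\,\mu(\mu-\kappa)(\mu-2\kappa)\Big)u\otimes e_{\mu-1}. \tag{7}$$
Indeed, when a normally ordered product acts on $e_\mu$, only the Heisenberg zero modes survive modulo $X'$. Thus $i(z)$ becomes $\mu/z$, and each $x_n$ in (5) becomes $(-1)^{n-1}\mu z^{-n}$. Also $(\partial S)_m=-(m+2)S_m$.

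**Lemma 1.**

(a) *A vector $v\in X$ killed by $E[m]$ and $J[m]$ for all $m>0$ lies in $X^\circ$.*

(b) *If all lowering modes kill $u\otimes e_\mu$, then $S_mu=W_mu=0$ for all $m>0$.*

*Proof.* (a) By (3),
$$\Gamma_+(z)v=\sigma^{-1}\Gamma_-(z)^{-1}\,z^{-r}E(z)v.$$
The right side has no negative powers of $z$. The left side lies in $v+z^{-1}X[z^{-1}]$. Hence $\Gamma_+(z)v=v$, and taking the logarithm gives $c_mv=0$ for $m>0$. Since also $j_mv=0$ and the form on $\mathfrak h$ is nondegenerate, $v\in X^\circ$.

(b) Apply (6) and then (7). ∎

**Lemma 2.** *If $M_0$ generates $M$, then $X$ is spanned by monomials in the raising modes applied to $X_0$.*

*Proof.* Let $N$ be the sum of the images of the raising modes. By induction on degree, it suffices to show that $X_d\subset N$ for $d>0$. For $v\in X$, (3) gives
$$\Gamma_-(z)v=z^{-r}E(z)\,\sigma^{-1}\Gamma_+(z)^{-1}v.$$
Since $\Gamma_+(z)^{-1}v$ is a polynomial in $z^{-1}$, the coefficient of each positive power of $z$ on the right lies in $N$. So the nonconstant coefficients of $\Gamma_-(z)$ map $X$ into $N$. Each $c_{-m}$, $m>0$, is a polynomial without constant term in these coefficients, so $c_{-m}X\subset N$. As $j_{-m}=J[-m]$, we obtain $X'\subset N$.

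Now (6) and then (7) show that $N$ contains $S_{-m}M\otimes e_\mu$ and $W_{-m}M\otimes e_\mu$ for all $m>0$ and all $\mu$. By (Ord), these span the part of $X^\circ$ of positive degree. ∎

## 4. The homomorphism

We show that $E,J,K,F$ satisfy the relations of $\mathrm{BP}^k$. Use the basis of $V$ given by ordered monomials in the modes of $S,W,c,j$ applied to the $e^{nc}$. Its structure constants are polynomial in $k$, so the relations amount to polynomial identities in $k$. We may therefore exclude finitely many levels and assume
$$\tau\ne0,\qquad\alpha\ne0,\qquad c_Z\ne0,\qquad c_Z\ne-\tfrac{22}5.$$

Put $L=T+t$. Its central charge is $c_Z+2+24\ell=-4(k+1)(2k+3)/\tau$. The other relations among $E,J,L$ are immediate from (3) and (4).

For $s\in\mathbb C$, let $F^s$ be the vector (5) with $W$ replaced by $sW$. Steps 1–3 hold for every $s$, and in them we write $F$ for $F^s$.

### Step 1. The OPEs of $J$ and $L$ with $F$

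Since $\langle j,i\rangle=0$, we have $J_mF=-\delta_{m,0}F$ for $m\ge0$. Also $L_0F=2F$. To see that $F$ is primary, it suffices to check $L_1F=L_2F=0$.

Consider polynomials in $x_1,x_2,x_3$ applied to $e^{-c}$, on which $i_0=-1$. By (4), $t_1$ acts as the derivation
$$x_1\mapsto-2\kappa,\qquad x_2\mapsto2x_1,\qquad x_3\mapsto3x_2.$$
Likewise $t_2$ kills $x_1$ and sends
$$x_1^3\mapsto-3\ell x_1,\qquad x_1x_2\mapsto(1-6\kappa)x_1,\qquad x_3\mapsto3x_1.$$
Therefore
$$t_1Pe^{-c}=0,\qquad t_2Pe^{-c}=(1+\kappa-12\kappa^2)\,x_1e^{-c}=\tfrac{\tau c_Z}2\,x_1e^{-c}.$$
On $W,\partial S,S$, the only nonzero actions of $T_1$ and $T_2$ are $T_1\partial S=4S$ and $T_2S=\frac{\tau c_Z}{2}\mathbf 1$. Hence
$$L_1F=(2\kappa-2\kappa)\,S\otimes e^{-c}=0,\qquad L_2F=\big(\tfrac{\tau c_Z}2-\tfrac{\tau c_Z}2\big)\,\mathbf 1\otimes x_1e^{-c}=0.$$

### Step 2. The OPE of $E$ with $F$

We have $E(z)x_n=(x_n-z^{-n})E(z)$ and $E(z)e^{-c}=\Gamma_-(z)\mathbf 1$. Substituting $x_n-z^{-n}$ for $x_n$ in (5) gives
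$$E(z)F=\Big(3(k+1)\Big(\frac{\ell}{z^3}+\frac{x_1}{z^2}\Big)+\frac{3x_1^2+3\kappa x_2-S}{z}+O(1)\Big)\Big(\mathbf 1+cz+\frac{c^2+\partial c}2z^2+\cdots\Big).$$
Thus
$$E(z)F\sim3(k+1)\Big(\frac\ell{z^3}+\frac j{z^2}\Big)+\frac{3i^2+3\kappa\,\partial i+3(k+1)y-S}{z}.$$
From $j=i+\ell c$ we get $j^2+\ell\,\partial j=i^2+\ell\,\partial i+2\ell y$. So the vector $Q$ of (1), computed in $V$, is
$$Q=3i^2+(3\ell+\tau)\,\partial i+(6\ell-\tau)y-S.$$
Since $3\ell+\tau=3\kappa$ and $6\ell-\tau=3(k+1)$, relation (1) holds.

### Step 3. If $F_{(5)}F=0$, then $F(z)F\sim0$

By Step 2, each $E_{(m)}F$ with $m\ge0$ is a multiple of $\mathbf 1$, $J$ or $Q$. Step 1 gives $B_{(n)}F=0$ for $B\in\{\mathbf 1,J,Q\}$ and $n\ge1$. The only case needing a calculation is
$$Q_{(1)}F=(3J_0^2-3\ell J_0-\tau L_0)F=(3+3\ell-2\tau)F=0.$$
Together with skew-symmetry, this gives
$$(E_{(m)}F)_{(n)}F=0=F_{(n)}(E_{(m)}F)\qquad(m\ge0,\ n\ge1). \tag{8}$$

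Suppose $F(z)F$ has a pole, and let $n\ge0$ be maximal with $v=F_{(n)}F\ne0$. Skew-symmetry gives $v=(-1)^{n+1}v$, so $n$ is odd.

For $m>0$, the commutators $[J_m,F_{(n)}]$ and $[L_m,F_{(n)}]$ are multiples of $F_{(n+m)}$. Hence $J_mv=L_mv=0$. For $m\ge0$, the commutator formula and (8) give
$$E_{(m)}v=F_{(n)}(E_{(m)}F)+\sum_{a=0}^m\binom ma(E_{(a)}F)_{(n+m-a)}F=0.$$

By Lemma 1(a), $v=b\otimes e^{-2c}$ for some nonzero $b\in Z^k$ of weight $5-n\in\{0,2,4\}$. Since $v$ and $e^{-2c}$ are primary, so is $b$. But $Z^k$ has no nonzero primary vector of weight $2$ or $4$:

- Weight $2$ is spanned by $T$, and $T_2T=\frac{c_Z}2\mathbf 1\ne0$.
- Weight $4$ has basis $\Lambda,\partial^2T,\partial W$. The operator $T_1$ sends these to $0,\,10\,\partial T,\,6W$, and $T_2\Lambda=(c_Z+\frac{22}5)T\ne0$.

So $n=5$, which proves the claim.

### Step 4. The normalisation of $W$

The vector $F^s_{(5)}F^s$ has charge $-2$ and degree $0$, so it is a multiple of $e^{-2c}$. The coefficient is even in $s$, because $W\mapsto-W$ is an automorphism of $Z^k$. By (2),
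$$F^s_{(5)}F^s=\big(\tfrac13\alpha c_Z\,s^2+\varepsilon\big)e^{-2c} \tag{9}$$
for some $\varepsilon$ independent of $s$. We do not need to compute $\varepsilon$. Since $\alpha c_Z\ne0$, we can choose $s$ so that (9) vanishes. Step 3 then gives $F^s(z)F^s\sim0$.

Now take the coefficient of the basis vector $SS\otimes e^{-2c}$ in $F^s(z)F^s$. For $a,a'\in\{W,\partial S,S,\mathbf 1\}$, the vector $SS$ occurs in $a(z)a'$ in only two cases.

- In $W(z)W$ it has coefficient $\frac{2\tau}3z^{-2}$. The accompanying lattice factor $e^{-c}(z)e^{-c}$ contains $e^{-2c}$ with coefficient $1$.
- In $S(z)S$ it has coefficient $1$. Modulo Heisenberg descendants, the accompanying lattice factor is
$$Y(x_1e^{-c},z)\,x_1e^{-c}\equiv e^{-c}(z)\big(-x_1z^{-1}-\ell z^{-2}\big)e^{-c}\equiv-(1+\ell)z^{-2}e^{-2c}.$$

Since $1+\ell=\frac{2\tau}{3}$, the total is $\frac{2\tau}3(s^2-1)z^{-2}$. There is no pole, so $s^2=1$. Therefore (9) vanishes at $s=1$, and Step 3 gives $F(z)F\sim0$ for the vector (5) itself.

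All the relations hold, so $\phi$ exists for every $k$. ∎

## 5. Injectivity

Grade $\mathrm{BP}^k$ by charge (the eigenvalue of $J_0$) and degree (weight minus charge). Then $\phi$ maps each component $\mathrm{BP}^k_{n,d}$ to $V_{n,d}$. We claim that
$$\phi\colon\mathrm{BP}^k_{n,d}\to V_{n,d}\quad\text{is bijective for }n\ge d. \tag{10}$$

By Lemma 2, $V_{n,d}$ is spanned by products of at most $d$ raising modes applied to vectors $e^{n'c}$. Each mode raises charge by at most $1$, so $n'\ge n-d\ge0$. Then $e^{n'c}=(E_{(-1)})^{n'}\mathbf 1$ lies in the image of $\phi$. So the map (10) is surjective.

Order the PBW basis of $\mathrm{BP}^k$ with $G^+_{(-1)}$ on the left. This mode has degree $0$. The other modes
$$G^+_{(-m-1)},\quad J_{(-m)},\quad K_{(-m)},\quad G^-_{(-m)}\qquad(m\ge1)$$
have the same degrees as $c_{-m},\,j_{-m},\,S_{(-m)},\,W_{(-m)}$, respectively. Monomials of degree $d$ in this second list index a basis of $V_{n,d}$. In a PBW monomial of charge $n$, the exponent of $G^+_{(-1)}$ is determined by the other factors. Hence $\dim\mathrm{BP}^k_{n,d}\le\dim V_{n,d}<\infty$, which proves (10).

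By (PBW), $G^+_{(-1)}$ acts injectively on $\mathrm{BP}^k$. It preserves the bigraded ideal $\ker\phi$ and sends bidegree $(n,d)$ to $(n+1,d)$. A nonzero kernel would therefore meet a component with $n\ge d$, contradicting (10). This proves Theorem A. ∎

## 6. Simple quotients and relaxed modules

Let $M$ be an irreducible highest-weight $Z^k$-module with $M_0=\mathbb Cu$. Regard $X=M\otimes\Pi_r(\lambda)$ as a $\mathrm{BP}^k$-module. The vectors $v_\mu=u\otimes e_\mu$ form a basis of $X_0$ and are eigenvectors of $J[0]$ and $K[0]$. By (3) and (7),
$$E[0]v_\mu=v_{\mu+1},\qquad F[0]v_\mu=p(\mu)v_{\mu-1}. \tag{11}$$

**Proposition 3.**

(a) *A vector of charge $\mu$ killed by all lowering modes is a multiple of $v_\mu$.*

(b) *Every nonzero submodule of $X$ contains some $v_\mu$, and hence all $v_{\mu+n}$ with $n\ge0$.*

(c) *If $p(\mu)=0$, the submodule generated by $v_\mu$ meets $X_0$ in the span of the $v_{\mu+n}$ with $n\ge0$.*

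(d) *If $p(\mu-n)\ne0$ for all integers $n\ge0$, then $v_\mu$ generates $X$.*

*Proof.* (a) By Lemma 1, the vector is $u'\otimes e_\mu$ with $S_mu'=W_mu'=0$ for all $m>0$. By (Ord), a nonzero component of $u'$ of positive degree would generate a proper submodule of $M$. So $u'\in\mathbb Cu$.

(b) Submodules are graded by charge, because $J_0$ acts on charge $\mu$ as $\mu+r\ell$. Among the nonzero vectors of the submodule having a single charge, choose one whose highest degree is minimal. Every lowering mode kills it, so (a) and (11) apply.

(c) Use (Ord), with raising modes on the left and lowering modes on the right, and then (11).

(d) By (11), the submodule contains $X_0$. Apply Lemma 2. ∎

### Proof of Theorem B

Take $M=Z_k$ and $r=\lambda=0$. Then
$$X=Z_k\otimes\Pi,\qquad v_n=e^{nc},\qquad p(n)=-n(n-\kappa)(n-2\kappa).$$
The image $\mathcal B$ of $\mathrm{BP}^k$ in $X$ is the submodule generated by $v_0$. Its ideals are its submodules, since $\partial=L_{-1}$. By (c), $v_n\in\mathcal B$ exactly when $n\ge0$. Note that $2k+3\in\mathbb Z_{\ge0}$ if and only if $2\kappa\in\mathbb Z_{>0}$.

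Suppose $2\kappa\notin\mathbb Z_{>0}$. Then $p$ has no positive integer root. A nonzero ideal of $\mathcal B$ contains some $v_n$ with $n\geq0$ by (b), and so contains the vacuum $v_0$ by (11). Thus $\mathcal B$ is simple, and $\mathcal B\cong\mathrm{BP}_k$.

Suppose instead that $n=2\kappa\in\mathbb Z_{>0}$. By (c), $v_n$ generates a proper ideal of $\mathcal B$. Its preimage is a proper ideal of $\mathrm{BP}^k$ containing $(G^+_{(-1)})^n\mathbf 1$, so this vector vanishes in $\mathrm{BP}_k$. But $(e^c_{(-1)})^n\mathbf 1=e^{nc}\ne0$. Hence no homomorphism from $\mathrm{BP}_k$ sends $G^+$ to $e^c$. ∎

### Proof of Theorem C

Take $r=-1$, so that $A[m]=A_m$.

1. By (b), any two nonzero submodules intersect nontrivially, so $R_M(\lambda)$ is indecomposable. By (d), it is generated by the relaxed highest-weight vector $v_{\lambda-n}$ for large $n$. If $p$ has no root in $\lambda+\mathbb Z$, it is irreducible by (b) and (d). Otherwise it is reducible by (c).

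2. This follows from (a) and (11).

3. This follows from Theorem B.

4. With $h=-j+\mu c$, the eigenvalues of $j_0$ and $t_0$ on $e_\mu$ are $\langle j,h\rangle=\mu-\ell$ and $\frac12\langle h,h\rangle-\langle\rho,h\rangle=\ell$. Since $\ell-\frac{2+24\ell}{24}=-\frac1{12}$, each Fock space contributes $z^{\mu-\ell}\eta(q)^{-2}$.

5. Let $C$ be such a module. It is determined by the eigenvalues of $J_0$ and $L_0$ on its generating vector; write these as $\mu-\ell$ and $\Delta+\ell$. Choose $w$ so that $p(\mu)=0$, and let $M$ be the irreducible $Z^k$-module of highest weight $(\Delta,w)$. Then $v_\mu$ generates a conjugate highest-weight submodule of $R_M(\mu)$ with irreducible quotient $C$. If the kernel of this quotient map were nonzero, then (b) and (c) would make the top space of $C$ finite-dimensional. So the kernel is zero. ∎

## References

[A] D. Adamović, *Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$*, Comm. Math. Phys. 366 (2019), 1025–1067.

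[ACG] D. Adamović, T. Creutzig and N. Genra, *Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}_3}$*, arXiv:2110.15203.

[AK] D. Adamović and A. Kontrec, *Classification of irreducible modules for Bershadsky–Polyakov algebra at certain levels*, J. Algebra Appl. 20 (2021), 2150102.

[AKR] D. Adamović, K. Kawasetsu and D. Ridout, *A realisation of the Bershadsky–Polyakov algebras and their relaxed modules*, Lett. Math. Phys. 111 (2021); arXiv:2007.00396.

[BDT] S. Berman, C. Dong and S. Tan, *Representations of a class of lattice type vertex algebras*, J. Pure Appl. Algebra 176 (2002), 27–47.

[BN] D. Butson and S. Nair, *Inverse Hamiltonian reduction for affine W-algebras in type A*, arXiv:2508.18248.

[DSK] A. De Sole and V. Kac, *Finite vs affine W-algebras*, Jpn. J. Math. 1 (2006), 137–261.

[F] Z. Fehily, *Subregular W-algebras of type A*, arXiv:2111.05536.

[G] N. Genra, *Screening operators for W-algebras*, Selecta Math. 23 (2017), 2157–2202.

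[GK] N. Genra and T. Kuwabara, *Strong generators of the subregular W-algebra $\mathcal W^{K-N}(\mathfrak{sl}_N,f_{sub})$ and combinatorial description at critical level*, arXiv:1811.08755.

[KW] V. Kac and M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, Adv. Math. 185 (2004), 400–458.

[LW] J. Lepowsky and R. L. Wilson, *The structure of standard modules, I*, Invent. Math. 77 (1984), 199–290.

[S] A. Semikhatov, *Inverting the Hamiltonian reduction in string theory*, arXiv:hep-th/9410109.

[Z] A. B. Zamolodchikov, *Infinite additional symmetries in two-dimensional conformal quantum field theory*, Theoret. and Math. Phys. 65 (1985), 1205–1213.
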